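\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=1in,right=1in,top=1.2in,bottom=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\map}{\mathfrak{m}}
\newcommand{\maps}{\mathcal{M}}
\newcommand{\cfun}{\mathcal{C}_g}
\newcommand{\cfunp}{\hat{\mathcal{C}}_g}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title[Weighted cubic maps from the root-edge decomposition]
{Multi-point functions of weighted cubic maps from the root-edge decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Ambj\o rn and Budd obtained the geodesic two- and three-point functions of cubic planar maps with exponential edge lengths as limits of those of general planar maps.
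We give a short and self-contained proof of their formulas, based on Tutte's root-edge decomposition.
Shortening the edges at a marked vertex changes only one of the three Gromov products of the marked vertices.
This reduces the three-point function to its value at zero distance, where the marked vertices span a tripod or a triangle.
The same argument gives the three-point function for marked vertices of degree three.
\end{abstract}
\maketitle

\section{Introduction}

The multi-point functions of a random planar map record the joint distribution of the distances between a few marked vertices.
They have been computed by two methods.
The older one grows a ball around a marked vertex and solves an evolution equation for its boundary \cite{Wat,AW}.
It produced the first two-point function, and later a three-point function depending on two distances only \cite{AKNT}.
The other method encodes maps by labeled trees.
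It led to the exact two-point function of quadrangulations \cite{BDG} and, through Miermont's bijection \cite{Mie}, to their full three-point function \cite{BG08}.
Both results were then extended to general planar maps counted by edges and faces \cite{AB13,BFG,FG}.

Ambj\o rn and Budd found closed formulas for the two- and three-point functions of cubic planar maps whose edges have independent exponential lengths \cite[Theorems 2 and 3]{AB16}.
They showed that these \emph{weighted maps} are limits of general planar maps with many edges and few faces, and took this limit in the discrete formulas.
For three points their proof thus rests on the work of Fusy and Guitter \cite{FG}, which combines the bijection of \cite{AB13} with the enumeration of labeled chains and Y-diagrams, and treats even and odd sums of distances separately.
We know of no other proof of the three-point formula.
The two-point function was derived a second time in \cite[Sections 6 and 7]{AB16} from an exploration process.
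The three-point function with cubic marked vertices was left open \cite[Remark 3]{AB16}.

In this paper we prove both theorems directly, without labeled trees, discrete distances or any previous enumeration result.
Write the three distances as $S+T$, $T+U$ and $U+S$.
If all edges at the first marked vertex are shortened at unit speed, then $S$ decreases while $T$ and $U$ stay fixed.
As long as $S>0$, the other two marked vertices are never reached and never separated from each other.
The evolution equation of the two-point function therefore holds in each of the three variables separately, and it only remains to count the configurations at $S=T=U=0$.
These are tripods, whose complement is one disk, and triangles, whose complement is two disks.
We obtain the three-point function in the form
\[
\partial_S\partial_T\partial_U\,(2B+2B^2),
\]
where $B$ is a second divided difference of the disk function.

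Several ingredients are borrowed.
The root-edge decomposition is Tutte's \cite{Tut}, and the disk function and its rational parametrization are classical \cite{BIPZ,Eyn}.
For two points, the evolution equation and its solution by characteristics are those of \cite{Wat,AW} and \cite[Sections 6 and 7]{AB16}, so our Section \ref{sec:twop} is only a shortened form of that derivation.
Divided differences of the disk function arise in the continuum calculations of \cite{AKNT}, where growing loops are glued to disks.
The variables $S,T,U$ and the splitting of a map along a geodesic triangle appear in \cite{BG08,BG09}.
What we add is the separate evolution of the three variables and the initial condition that goes with it.

Section \ref{sec:rwm} defines the model and computes the disk function.
Section \ref{sec:expl} derives and solves the evolution equation.
It is applied to the two-point function in Section \ref{sec:twop} and to the three-point function in Section \ref{sec:threep}.

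\section{Random weighted maps}\label{sec:rwm}

Planar maps may have loops and multiple edges.
For $\bd=(d_1,\ldots,d_n)$ with $d_i\geq1$, let $\maps^{\bd}$ be the set of planar maps with distinct marked vertices $v_1,\ldots,v_n$ of degrees $d_1,\ldots,d_n$, in which all other vertices are cubic.
A \emph{weighted map} is such a map $\map$ with a length $L(e)>0$ on each edge $e$.
As in \cite{AB16}, weighted maps carry the measure $\nu^{\bd}$ that is given on a map $\map$ with $F$ faces by
\begin{equation}
\frac{g^F}{|\mathrm{Aut}(\map)|}\prod_{e}e^{-L(e)}\,\rmd L(e),
\end{equation}
where automorphisms preserve the orientation and each marked vertex.
To \emph{root} a map is to distinguish a half-edge at $v_1$, or equivalently the corner before it.
Only the identity fixes a half-edge, so under $d_1\nu^{\bd}$ every rooted map has weight $g^F$.

By Euler's formula there are $2F+2n-4-\sum_i d_i$ unmarked vertices.
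For given $F$ and $n$ there are thus finitely many maps, even if the degrees are left free.
We treat $g$ as a formal variable: identities and error estimates are meant for each coefficient separately, and all sums over degrees are then finite.
Lemma \ref{lem:numerical} will allow us to return to numerical values of $g$.

\subsection{Multi-point functions}

Let $D_{ij}$ be the length of a shortest path from $v_i$ to $v_j$.
For $n=2$ we put $\bs=s_1=D_{12}$.
For $n=3$ we let $\bs=(s_1,s_2,s_3)$ be the \emph{Gromov products}, defined by
\begin{equation}
D_{12}=s_1+s_2,\qquad D_{23}=s_2+s_3,\qquad D_{31}=s_3+s_1.
\end{equation}
They are non-negative, and $s_i=0$ precisely when $v_i$ lies on a geodesic between the other two marked vertices.
At most one of them vanishes.

The \emph{two-point function} $G^{(d)}_{g,2}(T)$ is the density of $\bs$ under $\nu^{(d,d)}$.
The \emph{three-point function} $\bar G^{(d)}_{g,3}(S,T,U)$ is the density of $\bs$ under $\nu^{(d,d,d)}$, with mass on the planes $s_i=0$ represented by delta functions.
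These are the functions so denoted in \cite{AB16}.

\subsection{The disk function}\label{sec:disk}

Consider a rooted map in which $v_1$ has degree $d$.
Its root edge is of one of three kinds.
\begin{enumerate}
\item[(A)] It ends at an unmarked vertex.
Contract it, and take as the new root the first of the two half-edges gained by $v_1$.
This is a bijection onto the rooted maps in which $v_1$ has degree $d+1$.
\item[(B)] It is a loop.
Cutting along it gives a left and a right rooted map, in which the degrees of $v_1$ add up to $d-2$.
The faces and the other marked vertices are divided between the two, and every such pair arises once.
Here degree zero stands for the map with one vertex, one face and no edge.
\item[(C)] It ends at another marked vertex.
\end{enumerate}
Let $W^{(d)}$ count the rooted maps with a single marked vertex, of degree $d$, with weight $g$ per face.
Then $W^{(0)}=g$, and (A) and (B) give Tutte's equation
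\begin{equation}\label{eq:tutte}
W^{(d)}=W^{(d+1)}+\sum_{j+k=d-2}W^{(j)}W^{(k)}\qquad(d\geq1).
\end{equation}
We define the \emph{disk function} $w$ and a related series $\phi$ by
\begin{equation}\label{eq:wphi}
w(q):=\sum_{d\geq0}W^{(d)}q^{d+1},\qquad \phi(q):=1-q+2q^2w(q).
\end{equation}

For $0\leq g\leq g^*:=1/(12\sqrt3)$, let $\alpha$ be the largest root of $\alpha^3-\alpha/4+g=0$, that is,
\begin{equation}
\alpha=\tfrac{1}{\sqrt3}\sin\!\big(\tfrac{\pi}{3}-\tfrac13\arcsin(g/g^*)\big)=\tfrac12-2g+\OO(g^2).
\end{equation}
Set $\Sigma:=\sqrt{\frac32\alpha^2-\frac18}$ and $\kappa:=\alpha^2-\Sigma^2$, so that
\begin{equation}\label{eq:constants}
g=2\alpha\kappa,\qquad \alpha^2+2\kappa=\tfrac14 .
\end{equation}
We will need the functions
\begin{equation}\label{eq:Cdef}
\cfun(T):=\Sigma\cosh\Sigma T+\alpha\sinh\Sigma T,\qquad
c(T):=\frac{\cfun(T)}{\Sigma},\qquad
x(T):=\frac{\sinh\Sigma T}{\cfun(T)}.
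\end{equation}

\begin{lemma}\label{lem:disk}
If $q$ and $x$ are related by
\begin{equation}\label{eq:zhuk}
z:=1/q=x^{-1}+\tfrac12-\alpha+\kappa x,
\end{equation}
then $w(q)=gx-\kappa^2x^2$.
The function $q(T)$ that corresponds to $x=x(T)$ satisfies
\begin{equation}\label{eq:flow}
q(0)=0,\qquad q'(T)=\phi(q(T)),\qquad w(q(T))=\kappa+\partial_T^2\log\cfun(T).
\end{equation}
\end{lemma}

\begin{proof}
Put $\tilde w:=gx-\kappa^2x^2$.
Since $\frac12-\alpha$ and $\kappa$ are $\OO(g)$, equation \eqref{eq:zhuk} determines $x$ as a power series in $g$ whose coefficients are polynomials in $q$.
The same is then true of $\tilde w$, which is $\OO(g)$ and equals $gq+\OO(q^2)$.
Squaring $z-\frac12$ and using \eqref{eq:constants} gives
\begin{equation}\label{eq:square}
z^2-z+\tilde w=x^{-2}-2\alpha x^{-1}.
\end{equation}
Multiplying by $\tilde w$, we find
\[
\tilde w^2+(z^2-z)\tilde w=g(x^{-1}+\kappa x)-2\alpha g-\kappa^2=gz+\text{const}.
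\]
Extracting the coefficient of $q^d$, $d\geq1$, shows that the coefficients of $\tilde w$ satisfy \eqref{eq:tutte}.
At order $g^F$ that equation expresses $W^{(d)}-W^{(d+1)}$ in terms of lower orders, and $W^{(d)}$ vanishes for large $d$.
So the solution is unique, and $\tilde w=w$.

The function $h:=\cfun'/\cfun=\alpha-\kappa x(T)$ satisfies $h'=\Sigma^2-h^2$, because $\cfun''=\Sigma^2\cfun$.
In terms of $x(T)$ this reads $x'=1-2\alpha x+\kappa x^2$.
Now \eqref{eq:square} and \eqref{eq:zhuk} give
\[
\phi(q)=q^2(z^2-z+2w)=q^2(x^{-2}-\kappa)(1-2\alpha x+\kappa x^2)=\frac{\rmd q}{\rmd x}\,x'=q'.
\]
Finally $x(0)=0$, and $w=2\alpha\kappa x-\kappa^2x^2=\alpha^2-h^2=\kappa+h'$.
\end{proof}

\begin{lemma}\label{lem:numerical}
Let $f(g)$ be a polynomial in $\alpha$ and finitely many of the quantities $\cosh\Sigma t$, $\sinh(\Sigma t)/\Sigma$ and $1/c(t)$ with $t\geq0$.
If the Taylor coefficients of $f$ at $g=0$ are non-negative, then its Taylor series converges to $f(g)$ for $0\leq g\leq g^*$.
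\end{lemma}

\begin{proof}
We have $c(t)\geq1$, and $\cosh\Sigma t$ and $\sinh(\Sigma t)/\Sigma$ are entire functions of $\alpha$.
Hence $f$ is analytic on $[0,g^*)$ and continuous at $g^*$.
By Pringsheim's theorem, a series with non-negative coefficients and finite radius of convergence $R>0$ is singular at $R$.
So $R\geq g^*$ and the series equals $f$ on $[0,g^*)$.
Monotone convergence covers $g=g^*$.
\end{proof}

Every density computed below is of this form once powers of $\Sigma$ are cancelled, and its coefficients are non-negative because they are densities themselves.
It is therefore enough to prove our formulas as power series in $g$.
At $g=g^*$, where $\Sigma=0$, they are to be read after this cancellation.

\section{Exploration from a marked vertex}\label{sec:expl}

Fix $n\in\{2,3\}$, the degrees $d_2,\ldots,d_n$, and a Borel set $E$ of values of $\bs$ on which $s_1>0$.
For $r\geq0$ let $E_r$ be the translate of $E$ by $r$ in the first coordinate, and put
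\begin{equation}
N_d(r):=\nu^{(d,d_2,\ldots,d_n)}(\bs\in E_r).
\end{equation}

\begin{proposition}\label{prop:evolution}
The functions $N_d$, $d\geq 1$, are continuously differentiable and satisfy
\begin{equation}\label{eq:evolution}
(d+\partial_r)N_d=(d+1)N_{d+1}+2\sum_{k=1}^{d-2}k\,W^{(d-2-k)}N_k.
\end{equation}
Moreover, with $q(r)$ as in Lemma \ref{lem:disk},
\begin{equation}\label{eq:solution}
N_1(r)=\sum_{k\geq1}\partial_r\big(q(r)^k\big)\,N_k(0).
\end{equation}
\end{proposition}

\begin{proof}
Shorten all $d$ half-edges at $v_1$ at unit speed, until the first time $\tau$ at which some edge has length zero.
A simple path from $v_1$ uses exactly one of these half-edges, and a path that avoids $v_1$ uses none.
At a time $\rho\leq\tau$ the distances are therefore
\[
D_{12}-\rho,\qquad D_{31}-\rho,\qquad \min(D_{23},\,D_{12}+D_{31}-2\rho),
\]
where only the first is relevant if $n=2$.
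If $s_1>\rho$, then $s_1$ has decreased by $\rho$ and the other components of $\bs$ are unchanged.
If not, $s_1$ has become zero.
So for $\rho\leq\min(r,\tau)$, the original $\bs$ lies in $E_r$ if and only if the current one lies in $E_{r-\rho}$.

The edge lengths are memoryless.
Hence $\tau$ is exponential with rate $d$, the vanishing edge is that of an independent uniform half-edge at $v_1$, and the surviving edges at time $\min(r,\tau)$ again have independent exponential lengths of mean one.
Rooting the map at that half-edge, we get
\begin{equation}\label{eq:renewal}
N_d(r)=e^{-dr}N_d(0)+\int_0^re^{-d\rho}R_d(r-\rho)\,\rmd\rho .
\end{equation}
Here $R_d(r)$ is the sum over rooted maps, with weight $g^F$, of the probability that $\bs\in E_r$ when the root edge has length zero and the other lengths are exponential.

We evaluate $R_d$ by the three cases of Section \ref{sec:disk}.
In case (A) the contraction preserves distances, so the contribution is $(d+1)N_{d+1}$.
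In case (C), and in case (B) when the loop separates $v_2$ from $v_3$, we have $s_1=0$ and there is no contribution.
In the rest of case (B), the other marked vertices lie on one of the two sides of the loop, where $v_1$ has degree $k\geq1$.
This side contributes $kN_k$.
The opposite side is attached at $v_1$ only, so it does not affect the distances and contributes $W^{(d-2-k)}$.
Thus $R_d$ is the right-hand side of \eqref{eq:evolution}.
Being bounded, it makes every $N_d$ continuous by \eqref{eq:renewal}.
Then $R_d$ is continuous too, and differentiating \eqref{eq:renewal} gives \eqref{eq:evolution}.

Let $\phi_j$ be the coefficient of $q^j$ in \eqref{eq:wphi}, and put $H_k:=(q^k)'=kq^{k-1}\phi(q)$.
Equation \eqref{eq:evolution} and the derivative of $H_k$ take the dual forms
\[
N_d'=\sum_{k\geq1}k\,\phi_{d+1-k}\,N_k,\qquad H_k'=\sum_{d\geq1}k\,\phi_{d+1-k}\,H_d .
\]
It follows that $\sum_kH_k(\rho)N_k(r-\rho)$ does not depend on $\rho\in[0,r]$.
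Since $H_k(0)=\delta_{k,1}$, comparing $\rho=0$ with $\rho=r$ gives \eqref{eq:solution}.
\end{proof}

By symmetry the proposition applies at every marked vertex.
For $d=1,2$ the sum in \eqref{eq:evolution} is empty, and since $E$ is arbitrary we obtain the following rule.

\begin{corollary}\label{cor:raise}
For $d=1,2$, raising the degree of $v_1$ from $d$ to $d+1$ acts on the distribution of $\bs$ in the region $s_1>0$ as the operator $(d+\partial_{s_1})/(d+1)$.
\end{corollary}

\section{Two-point function}\label{sec:twop}

\begin{theorem}[{\cite[Theorem 2 and Corollary 1]{AB16}}]\label{thm:two}
For $0<g\leq g^*$,
\begin{align}
G^{(1)}_{g,2}(T)&=\partial_T^3\log\cfun(T),\\
G^{(2)}_{g,2}(T)&=\tfrac14(1+\partial_T)^2\,\partial_T^3\log\cfun(T),\\
G^{(3)}_{g,2}(T)&=\tfrac1{36}(2+\partial_T)^2(1+\partial_T)^2\,\partial_T^3\log\cfun(T).
\end{align}
\end{theorem}

\begin{proof}
Consider the event $D_{12}\leq\epsilon$ under $\nu^{(k,1)}$.
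Up to a set of measure $\OO(\epsilon^2)$, it says that $v_1$ and $v_2$ are joined by an edge of length at most $\epsilon$.
Deleting this edge together with the leaf $v_2$ leaves an arbitrary map counted by $W^{(k-1)}$, rooted at the corner where the edge was.
The event therefore has measure $\epsilon W^{(k-1)}+\OO(\epsilon^2)$.
Now \eqref{eq:solution} with $E=(0,\epsilon]$ gives
\[
\nu^{(1,1)}(T<D_{12}\leq T+\epsilon)=\epsilon\,\partial_T\sum_{k\geq1}W^{(k-1)}q(T)^k+\OO(\epsilon^2),
\]
uniformly for bounded $T$.
Hence $G^{(1)}_{g,2}(T)=\partial_Tw(q(T))$, which equals $\partial_T^3\log\cfun(T)$ by \eqref{eq:flow}.
The other two formulas follow from Corollary \ref{cor:raise}, applied at $v_1$ and at $v_2$.
\end{proof}

As a check, $q(T)=1-e^{-T}+\OO(g)$ gives $G^{(1)}_{g,2}(T)=ge^{-T}+\OO(g^2)$, which is the contribution of the map with a single edge.

\section{Three-point function}\label{sec:threep}

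\subsection{Zero distance}

The initial condition for three points is expressed by the series
\begin{equation}\label{eq:Bdef}
B(q_1,q_2,q_3):=\sum_{a_1,a_2,a_3\geq0}W^{(a_1+a_2+a_3)}\,q_1^{a_1+1}q_2^{a_2+1}q_3^{a_3+1}.
\end{equation}

\begin{lemma}\label{lem:zero}
As $\epsilon\to0$ we have $\nu^{\bk}\big(\bs\in(0,\epsilon]^3\big)=\epsilon^3I_{\bk}+\OO(\epsilon^4)$, where
\begin{equation}
\sum_{k_1,k_2,k_3\geq1}I_{\bk}\,q_1^{k_1}q_2^{k_2}q_3^{k_3}=2B+2B^2.
\end{equation}
\end{lemma}

\begin{proof}
Call an edge \emph{short} if its length is at most $2\epsilon$.
At a cost of $\OO(\epsilon^4)$ we may assume that at most three edges are short.
Suppose that $\bs\in(0,\epsilon]^3$, and choose a geodesic between each pair of marked vertices.
These geodesics consist of short edges, and none of them meets the third marked vertex.
If they meet no unmarked vertex either, they are single edges and form a \emph{triangle}.
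Otherwise their union is connected with at least four vertices and at most three edges, so it is a tree on four vertices.
As no marked vertex lies between the other two, this tree is a \emph{tripod}: three edges joining $v_1,v_2,v_3$ to one unmarked vertex.

Conversely, suppose that the short edges are exactly those of a given tripod or triangle.
Then $\bs\in(0,\epsilon]^3$ if and only if their lengths are, respectively, of the form $(t_1,t_2,t_3)$ or $(t_1+t_2,\,t_2+t_3,\,t_3+t_1)$ with $t_i\in(0,\epsilon]$.
These sets of lengths have volumes $\epsilon^3$ and $2\epsilon^3$.
So $I_{\bk}$ counts the maps with a distinguished tripod, plus twice the maps with a distinguished triangle.
Neither kind of object has a non-trivial automorphism.

Contracting a tripod gives a map with one marked vertex, around which there are consecutive blocks of $a_i=k_i-1$ half-edges coming from $v_i$.
Root it at the corner where the block of $v_1$ begins.
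The original map is recovered from this arbitrary rooted map, the numbers $a_i$, and the choice of one of the two cyclic orders of $v_1,v_2,v_3$.
The tripods are therefore counted by $2B$.

A triangle, oriented as $v_1\to v_2\to v_3$, has a left and a right side.
Let $v_i$ have $a_i$ half-edges on the left and $a_i'$ on the right, so that $k_i=(a_i+1)+(a_i'+1)$.
Contracting the triangle splits the map into two maps with one marked vertex each, which we root as before.
They are arbitrary, they divide the faces between them, and together with the numbers $a_i,a_i'$ they determine the original map.
The triangles are therefore counted by $B^2$.
\end{proof}

\subsection{General expression}

Let $\cfunp(T):=2\alpha\Sigma\cosh\Sigma T+(\alpha^2+\Sigma^2)\sinh\Sigma T$, and define $F_g:=F_g^{\mathrm{even}}+F_g^{\mathrm{odd}}$ by
\begin{align}
F_g^{\mathrm{even}}(S,T,U)&:=\left(\frac1\Sigma\,\frac{\cfun(S)\,\cfun(T)\,\cfun(U)\,\cfun(S+T+U)}{\cfun(S+T)\,\cfun(T+U)\,\cfun(U+S)}\right)^{2},\label{eq:Feven}\\
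F_g^{\mathrm{odd}}(S,T,U)&:=\left(\frac{\alpha^2-\Sigma^2}{\Sigma}\,\frac{\sinh\Sigma S\,\sinh\Sigma T\,\sinh\Sigma U\;\cfunp(S+T+U)}{\cfun(S+T)\,\cfun(T+U)\,\cfun(U+S)}\right)^{2}.\label{eq:Fodd}
\end{align}

\begin{theorem}[{\cite[Theorem 3]{AB16}}]\label{thm:three}
For $0<g\leq g^*$,
\begin{align}
\bar G^{(1)}_{g,3}(S,T,U)&=\partial_S\partial_T\partial_U F_g(S,T,U),\label{eq:G31}\\
\bar G^{(2)}_{g,3}(S,T,U)&=\tfrac18(1+\partial_S)(1+\partial_T)(1+\partial_U)\,\bar G^{(1)}_{g,3}(S,T,U)\nonumber\\
&\quad+G^{(2)}_{g,2}(T+U)\,\delta(S)+G^{(2)}_{g,2}(U+S)\,\delta(T)+G^{(2)}_{g,2}(S+T)\,\delta(U).\label{eq:G32}
\end{align}
\end{theorem}

\begin{proof}
Write $q_1,q_2,q_3$ for $q(S),q(T),q(U)$.
Applying \eqref{eq:solution} at $v_1$, $v_2$ and $v_3$ in turn gives
\[
\nu^{(1,1,1)}\big(\bs\in(S,T,U)+(0,\epsilon]^3\big)
=\sum_{\bk}\partial_S\partial_T\partial_U\big(q_1^{k_1}q_2^{k_2}q_3^{k_3}\big)\,\nu^{\bk}\big(\bs\in(0,\epsilon]^3\big).
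\]
Insert Lemma \ref{lem:zero}.
The error is $\OO(\epsilon^4)$ uniformly for bounded $S,T,U$, so subdividing a cube into small cubes identifies the density on $(0,\infty)^3$.
There is no mass on the planes $s_i=0$, because a leaf cannot be an inner vertex of a geodesic.
Hence
\begin{equation}\label{eq:main}
\bar G^{(1)}_{g,3}(S,T,U)=\partial_S\partial_T\partial_U\,(2B+2B^2),\qquad B=B(q_1,q_2,q_3).
\end{equation}
To obtain \eqref{eq:G31} it suffices to show that $F_g^{\mathrm{even}}=(1+B)^2$ and $F_g^{\mathrm{odd}}=B^2$.

Let $x_i$ and $z_i$ correspond to $q_i$ as in \eqref{eq:zhuk}, so that $z_j-z_i=(x_i-x_j)(1-\kappa x_ix_j)/(x_ix_j)$.
Summing geometric progressions and using Lemma \ref{lem:disk}, we find
\begin{equation}\label{eq:bij}
b_{ij}:=\sum_{a,a'\geq0}W^{(a+a')}q_i^{a+1}q_j^{a'+1}=\frac{w(q_i)-w(q_j)}{z_j-z_i}=\frac{x_ix_j\big(g-\kappa^2(x_i+x_j)\big)}{1-\kappa x_ix_j}.
\end{equation}
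In the same way $B=(b_{12}-b_{13})/(z_3-z_2)$.
Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials in $x_1,x_2,x_3$, and let
\[
\Delta:=\prod_{i<j}(1-\kappa x_ix_j)=1-\kappa\sigma_2+\kappa^2\sigma_1\sigma_3-\kappa^3\sigma_3^2.
\]
Over a common denominator, $b_{12}-b_{13}$ has numerator $x_1(x_2-x_3)(g-\kappa^2\sigma_1+\kappa^3\sigma_3)$.
Thus
\begin{equation}\label{eq:Bx}
B=\frac{\kappa\sigma_3\,(2\alpha-\kappa\sigma_1+\kappa^2\sigma_3)}{\Delta},\qquad
1+B=\frac{1-\kappa\sigma_2+g\sigma_3}{\Delta}.
\end{equation}

The factors in \eqref{eq:Bx} are recognized from the addition formula.
Put $P:=\partial_t-\alpha$.
Every solution of $f''=\Sigma^2f$ satisfies
\[
f(t+S)=c(S)\big(1+x(S)P\big)f(t),\qquad P^2f=-\kappa f-2\alpha Pf.
\]
The values of $f,Pf,P^2f,P^3f$ at $t=0$ are $1,0,-\kappa,g$ for $f=c$, and $2\alpha,-\kappa,0,\kappa^2$ for $f=\cfunp/\Sigma$.
Shifting two or three times therefore gives
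\begin{align*}
c(S+T)&=c(S)c(T)\,(1-\kappa x_1x_2),\\
c(S+T+U)&=c(S)c(T)c(U)\,(1-\kappa\sigma_2+g\sigma_3),\\
\cfunp(S+T+U)/\Sigma&=c(S)c(T)c(U)\,(2\alpha-\kappa\sigma_1+\kappa^2\sigma_3).
\end{align*}
Substituting these and $\sinh\Sigma S=\Sigma\,c(S)x(S)$ turns the brackets in \eqref{eq:Feven} and \eqref{eq:Fodd} into $1+B$ and $B$.
This proves \eqref{eq:G31}.

On $(0,\infty)^3$, equation \eqref{eq:G32} follows from Corollary \ref{cor:raise}, applied at each marked vertex.
It remains to find the mass on the plane $s_1=0$, the other two planes being symmetric.
On that plane the bivalent vertex $v_1$ lies on the geodesic from $v_2$ to $v_3$, which is almost surely unique.
Erase $v_1$ and merge its two edges.
This is a bijection onto weighted maps with two bivalent marked vertices and a point inside an edge of the geodesic between them.
Rooting both at $v_2$ removes the symmetry factors.
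The substitution $(L',L'')\mapsto(L'+L'',L')$ for the two lengths preserves the total length and has unit Jacobian.
So the image measure is $\nu^{(2,2)}$ times the length measure on the geodesic.
As $s_2$ and $s_3$ are the distances from the point to the two ends, their density is $G^{(2)}_{g,2}(T+U)$.
\end{proof}

Let us check the total mass for $g<g^*$.
As $S,T,U\to\infty$ we have $B\to(\alpha-\Sigma)/(2\Sigma)$, so $2B+2B^2$ tends to $\kappa/(2\Sigma^2)=g/(4\alpha\Sigma^2)$.
This is the generating function of $\maps^{(1,1,1)}$ given in \cite[Section 5.1]{AB16}.

\subsection{Cubic marked vertices}

The same steps settle the case that was left open in \cite{AB16}.

\begin{corollary}
Let $\DD_S:=\frac16(1+\partial_S)(2+\partial_S)$.
For $0<g\leq g^*$,
\begin{equation}
\bar G^{(3)}_{g,3}(S,T,U)=\DD_S\DD_T\DD_U\,\bar G^{(1)}_{g,3}(S,T,U)+K(T,U)\,\delta(S)+K(U,S)\,\delta(T)+K(S,T)\,\delta(U),
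\end{equation}
where $K(S,T):=2\,\DD_S\DD_T\,\partial_S\partial_T\,(b_{12}/q_1)$, with $b_{12}$ given by \eqref{eq:bij} at $q_1=q(S)$ and $q_2=q(T)$.
\end{corollary}

\begin{proof}
The first term follows from Corollary \ref{cor:raise}.
For the plane $s_3=0$, consider the event $\bs\in(0,\epsilon]^2\times\{0\}$ under $\nu^{(k_1,k_2,3)}$.
Up to a set of measure $\OO(\epsilon^3)$, it says that $v_3$ is joined to both $v_1$ and $v_2$ by edges of length at most $\epsilon$.
The third half-edge at $v_3$ can lie on either side of this path.
Contracting the path and rooting as in Lemma \ref{lem:zero} shows that the event has measure $2\epsilon^2W^{(k_1+k_2-1)}+\OO(\epsilon^3)$.
By \eqref{eq:solution} at $v_1$ and $v_2$, the density of $(s_1,s_2)$ on this plane under $\nu^{(1,1,3)}$ is
\[
2\,\partial_S\partial_T\sum_{k_1,k_2\geq1}W^{(k_1+k_2-1)}q_1^{k_1}q_2^{k_2}=2\,\partial_S\partial_T\,(b_{12}/q_1).
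\]
The equality holds because the two series differ by $w(q_2)$, which does not depend on $S$.
Now apply Corollary \ref{cor:raise} at $v_1$ and $v_2$.
\end{proof}

\section{Discussion}

In \cite{AB16} the two terms of $F_g$ come from the parity of a sum of discrete distances.
Here they appear as the squares of $1+B$ and $B$, and the natural decomposition is instead the one in \eqref{eq:main}, into tripods and triangles.
The tripod term is $2B=F_g^{\mathrm{even}}-F_g^{\mathrm{odd}}-1$, in agreement with the expression for completely confluent geodesics in \cite[Remark 2]{AB16}.
The convergence of general planar maps to weighted cubic maps \cite[Theorem 1]{AB16} and the discrete formulas of \cite{FG} are neither used nor recovered by our argument.

The method relies on there being as many distances as marked vertices.
With four marked vertices, shortening edges accounts for only four of the six distances, and the remaining initial condition is no longer a purely combinatorial count.

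\begin{thebibliography}{99}

\bibitem{AB13} J.~Ambj\o rn and T.~G.~Budd, \emph{Trees and spatial topology change in causal dynamical triangulations}, J. Phys. A 46 (2013), 315201.

\bibitem{AB16} J.~Ambj\o rn and T.~G.~Budd, \emph{Multi-point functions of weighted cubic maps}, Ann. Inst. Henri Poincar\'e D 3 (2016), 1--44. Statement numbers refer to arXiv:1408.3040.

\bibitem{AW} J.~Ambj\o rn and Y.~Watabiki, \emph{Scaling in quantum gravity}, Nucl. Phys. B 445 (1995), 129--144.

\bibitem{AKNT} H.~Aoki, H.~Kawai, J.~Nishimura and A.~Tsuchiya, \emph{Operator product expansion in two-dimensional quantum gravity}, Nucl. Phys. B 474 (1996), 512--528.

\bibitem{BDG} J.~Bouttier, P.~Di~Francesco and E.~Guitter, \emph{Geodesic distance in planar graphs}, Nucl. Phys. B 663 (2003), 535--567.

\bibitem{BFG} J.~Bouttier, \'E.~Fusy and E.~Guitter, \emph{On the two-point function of general planar maps and hypermaps}, Ann. Inst. Henri Poincar\'e D 1 (2014), 265--306.

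\bibitem{BG08} J.~Bouttier and E.~Guitter, \emph{The three-point function of planar quadrangulations}, J. Stat. Mech. (2008), P07020.

\bibitem{BG09} J.~Bouttier and E.~Guitter, \emph{Confluence of geodesic paths and separating loops in large planar quadrangulations}, J. Stat. Mech. (2009), P03001.

\bibitem{BIPZ} E.~Br\'ezin, C.~Itzykson, G.~Parisi and J.-B.~Zuber, \emph{Planar diagrams}, Comm. Math. Phys. 59 (1978), 35--51.

\bibitem{Eyn} B.~Eynard, \emph{Counting Surfaces}, Birkh\"auser, 2016.

\bibitem{FG} \'E.~Fusy and E.~Guitter, \emph{The three-point function of general planar maps}, J. Stat. Mech. (2014), P09012.

\bibitem{Mie} G.~Miermont, \emph{Tessellations of random maps of arbitrary genus}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 725--781.

\bibitem{Tut} W.~T.~Tutte, \emph{On the enumeration of planar maps}, Bull. Amer. Math. Soc. 74 (1968), 64--74.

\bibitem{Wat} Y.~Watabiki, \emph{Construction of non-critical string field theory by transfer matrix formalism in dynamical triangulation}, Nucl. Phys. B 441 (1995), 119--163.

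\end{thebibliography}

\end{document}
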